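\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{dulacthm}{Dulac's preparation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Quo}{\mathcal{Q}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\NF}{\mathfrak{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Normal forms for convergent saddle-nodes]{A power series proof of the normal form theorem for convergent saddle-node vector fields}
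\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"afke and Teyssier showed that a planar saddle-node vector field with
convergent weak separatrix has an essentially unique analytic normal form.
We give a short proof that works directly with Taylor coefficients. Existence
follows from one contraction argument, applied twice, and uniqueness from the
ratio test. No sectorial normalization, analytic classification or gluing of
surfaces is used.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A normal form for a singular holomorphic vector field is most useful when it
is both unique and reached by a convergent change of variables. At a
saddle-node of $\C^2$ these two demands conflict. The formal normal form is a
polynomial, but the series leading to it usually diverges. A convergent normal
form must therefore retain infinitely many coefficients. This article concerns
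saddle-nodes with two analytic separatrices, for which the right coefficients
to retain are known. Our purpose is to show that an elementary estimate is
enough to prove it.

The obstructions to convergence were described by \textsc{J.~Martinet} and
\textsc{J.-P.~Ramis}~\cite{MR} for foliations, and by \textsc{S.~Voronin},
\textsc{Yu.~Meshcheryakova}~\cite{VM} and \textsc{L.~Teyssier}~\cite{Tey04}
for vector fields. Analytic normal forms were announced by \textsc{A.~Bruno}
and \textsc{P.~Elizarov} (see the account in~\cite{Lor}), and first cases were
treated by \textsc{J.~\'Ecalle}~\cite{Eca} with resurgent functions.
\textsc{F.~Loray}~\cite{Lor} obtained unique normal forms for the foliations of
convergent saddle-nodes of codimension one. He glues the singularity to a
second one with the inverse holonomy, and then trivializes a neighborhood of
the resulting rational curve.

The general theorem, for vector fields of any codimension, is due to
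\textsc{R.~Sch\"afke} and \textsc{L.~Teyssier}~\cite{ST}. They realize each
analytic modulus by iterating a Cauchy--Heine transform on unbounded sectors,
and conclude by the classification theorems. \textsc{C.~Rousseau} and
\textsc{L.~Teyssier}~\cite{RT} extended the theorem to unfoldings. In the
generic case their orbital reduction generalizes Loray's construction and
needs no moduli, while their temporal reduction follows~\cite{ST}.

The proof below uses neither of these constructions. It starts from Dulac's
prepared form, as they do, and then needs only a geometric series and the
contraction principle.

\subsection{Statement of the results}

A germ $Z$ of a holomorphic vector field with an isolated zero at the origin
of $\C^2$ is a \textbf{saddle-node} if its linear part has exactly one nonzero
eigenvalue. It is \textbf{convergent} if the formal invariant curve tangent to
the kernel of the linear part converges. We write $Z\cdot F$ for the derivative
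of $F$ along $Z$, and $\Phi_Z^t$ for the flow. A germ of a biholomorphism
$\Psi$ of $(\C^2,0)$ \textbf{conjugates} $Z$ to $\tilde Z=\Psi^*Z$ when
$\tilde Z\cdot\Psi=Z\circ\Psi$. Two vector fields are \textbf{orbitally
conjugate} when one is conjugate to the product of the other by a unit.

We quote one classical result, which is also the starting point of~\cite{ST}.

\begin{dulacthm}[\cite{Dul}]
Every convergent saddle-node is conjugate to a vector field $UX_r$, where
\begin{equation}\label{eq:Xr}
X_r:=x^{k+1}\partial_x+y\bigl(1+\mu x^k+r(x,y)\bigr)\partial_y ,
\end{equation}
$U\in\C\{x,y\}$ is a unit and $r\in y\,\C\{x,y\}$. The integer $k\ge1$ and the
number $\mu\in\C$ are invariant under orbital conjugacy.
\end{dulacthm}

The pair $(k,\mu)$ is the \textbf{formal orbital modulus}. It is fixed from
now on.

\begin{mainthm}[Sch\"afke--Teyssier]
Let $\sigma\ge0$ be any integer such that $\sigma+\mu\notin\R_{\le0}$.
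\begin{enumerate}
\item Every convergent saddle-node with formal orbital modulus $(k,\mu)$ is
analytically conjugate to a vector field
\begin{equation}\label{eq:NF}
\frac{P(x)}{1+xP(x)G(x,x^\sigma y)}
\Bigl(x^{k+1}\partial_x+y\bigl(1+\mu x^k+xR(x,x^\sigma y)\bigr)\partial_y\Bigr).
\end{equation}
Here $P$ is a polynomial of degree at most $k$ with $P(0)\ne0$, and
$G(x,u)=\sum_{n\ge1}G_n(x)u^n$ and $R(x,u)=\sum_{n\ge1}R_n(x)u^n$ are
holomorphic germs whose coefficients $G_n$, $R_n$ are polynomials of degree
less than $k$.
\item If $Z$ and $\tilde Z$ both have the form~\eqref{eq:NF} and
$\Psi^*Z=\tilde Z$, then $\Psi=\Phi_Z^t\circ\Lambda$ for some $t\in\C$ and some
linear map
\begin{equation}\label{eq:Lambda}
\Lambda(x,y)=(\alpha x,cy),\qquad \alpha^k=1,\quad c\neq0 .
\end{equation}
In particular $\tilde Z=\Lambda^*Z$.
\end{enumerate}
\end{mainthm}

\begin{rem}\leavevmode
\begin{enumerate}
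\item The default choice in~\cite{ST} is the least admissible $\sigma$. It is
$0$ if $\mu\notin\R_{\le0}$ and $\lfloor-\mu\rfloor+1$ otherwise.
\item Each map~\eqref{eq:Lambda} preserves the family~\eqref{eq:NF}. It acts by
right composition on the three functions $P(x)$, $xG(x,x^\sigma y)$ and
$xR(x,x^\sigma y)$. Part~(2) says that the normal form is unique up to this
action. The analogue for foliations is Corollary~\ref{cor:orbital}.
\item The article~\cite{ST} also relates $G$ and $R$ to the analytic moduli and
proves that this correspondence is computable. We do not revisit these results.
\end{enumerate}
\end{rem}

\subsection{The method and the plan of the article}

\subsubsection{The linear problem}
The model $X_0$ acts on monomials by
\begin{equation}\label{eq:monomial}
X_0\cdot x^my^n=n\,x^my^n+(m+n\mu)\,x^{m+k}y^n .
\end{equation}
Fix an integer $s\ge0$ and let $n\ge1$. Call the first term on the right the
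leading one if $m\le sn$, and the second if $m>sn$. The monomials that never
occur as leading terms fill the strip $sn<m\le sn+k$. For $s=\sigma$ they are
exactly the monomials of $xG(x,x^\sigma y)$ and $xR(x,x^\sigma y)$.

Counting $|x|$ as a weight, the first term dominates for $m\le sn$ when $|x|$
is small. The second dominates for $m>sn$ when $|x|=b$ and
\begin{equation}\label{eq:condition}
b^kd_s\ge2,\qquad\text{where }d_s:=\operatorname{dist}(s+\mu,\R_{\le0}).
\end{equation}
We use a norm that gives $x$ a small weight on one side of the line $m=sn$ and
the weight $b$ on the other. Division by $X_0$, with remainder in the strip, is
then a bounded operation. The nonlinear problem follows by contraction, provided
that the data converge for $|x|\le b$ and small $y$. This is done for the
foliation in Section~\ref{sec:orbital} and for the time in
Section~\ref{sec:temporal}.

\subsubsection{Two reductions}
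For $s=\sigma$, condition~\eqref{eq:condition} asks for a large disc in $x$,
and a germ only provides a small one. But on any given disc the condition holds
once $s$ is large. So we first reduce to the normal form with a large exponent
$s$. Its data are polynomial in $x$ and holomorphic in $x^sy$, so they converge
near \emph{every} disc of the $x$-axis. We can then run the same reduction
again, with $s=\sigma$ and $b$ as large as needed.

\subsubsection{Uniqueness}
In Section~\ref{sec:unique} we expand a conjugacy between two normal forms in
powers of $y$. By~\eqref{eq:monomial}, its first nontrivial coefficient would
be a divergent series in $x$.

\subsubsection{Borrowed ideas}
Dividing by leading monomials in a weighted $\ell^1$ algebra, and summing the
errors as a geometric series, is the standard proof of the Weierstrass and
Grauert division theorems~\cite{GR,Gra}. The shape of the remainder is that
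of~\cite{Lor,ST}, and the underlying linear problem was studied by
Elizarov~\cite{Eli}. That these normal forms extend along the whole $x$-axis is
the basis of Loray's construction. The change of time in Lemma~\ref{lem:time},
and the description of conjugacies by equations $X_r\cdot F=f$, are taken
from~\cite{Tey04}. A large auxiliary parameter also appears, as \'Ecalle's
twist, in~\cite{Tey22}, where it remains in the final normal form. What we have
not found in earlier work is the norm with two radii for this problem, and the
use of one normal form to gain the room needed for another.

\subsection{Notation}

\begin{itemize}
\item The coefficient of $x^my^n$ in a series $f$ is $f_{m,n}$. The letter $s$
denotes a nonnegative integer.
\item The number $d_s=\inf_{t\ge0}|s+\mu+t|$ satisfies
$s-|\mu|\le d_s\le s+|\mu|$, and $d_\sigma>0$. By its definition,
\begin{equation}\label{eq:ds}
|m+n\mu|\ge n\,d_s\qquad\text{whenever }n\ge1\text{ and }m\ge sn .
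\end{equation}
\item The \textbf{strip} is the set of pairs $(m,n)$ with $n\ge1$ and
$sn<m\le sn+k$. The space of convergent series with all exponents in the strip
is $\NF_s$. Its elements are the sums $\sum_{j=1}^kx^jf_j(x^sy)$ with
$f_j\in u\,\C\{u\}$.
\item For $b>0$, let $\mathcal O_b$ be the space of $f\in y\,\C\{x,y\}$ such
that $\sum|f_{m,n}|b^m\eta^n<\infty$ for some $\eta>0$. Each
$f\in y\,\C\{x,y\}$ lies in $\mathcal O_b$ for small $b$. The description of
$\NF_s$ just given shows that
\begin{equation}\label{eq:entire}
\NF_s\subset\mathcal O_b\qquad\text{for all }s\text{ and all }b>0 .
\end{equation}
\item For $g,r\in y\,\C\{x,y\}$ and a polynomial $P$ of degree at most $k$ with
$P(0)\neq0$, we put
\[
Z_{P,g,r}:=\frac{X_r}{1/P+g}.
\]
The normal forms~\eqref{eq:NF} are the $Z_{P,g,r}$ with $g,r\in\NF_\sigma$.
\end{itemize}

\section{Orbital normal forms}\label{sec:orbital}

Throughout this section $s$ and $b>0$ satisfy $b^kd_s\ge2$.

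\subsection{A norm with two radii}

Define $a>0$ and $C$ by
\[
(s+|\mu|)\,a^k=\tfrac12,\qquad C:=2(s+|\mu|)\,b^k .
\]
Since $s+|\mu|\ge d_s$, we have $a<b$ and $C\ge4$. For $\eps>0$ set
\[
w(m,n):=a^m\eps^n\,(b/a)^{\max(0,\,m-sn)},\qquad
\norm f:=\sum_{m,n\ge0}|f_{m,n}|\,w(m,n).
\]
The function $t\mapsto\max(0,t)$ is subadditive, so
$w(m+m',n+n')\le w(m,n)\,w(m',n')$. The series of finite norm therefore form a
commutative Banach algebra, in which $\norm1=1$, $\norm x=b$ and
$\norm y=\eps$. They converge on the polydisc $\{|x|\le a,\ |y|\le\eps\}$,
where $|f|\le\norm f$. We denote by $\B$ the closed ideal of those that vanish
on $\{y=0\}$. The weight was chosen so that
\begin{equation}\label{eq:ratio}
\frac{w(m+1,n)}{w(m,n)}=
\begin{cases}a&\text{if }m<sn,\\ b&\text{if }m\ge sn.\end{cases}
\end{equation}

\subsection{Division by the model}

\begin{lem}\label{lem:division}
For every $\eps>0$ there are linear maps $\Quo:\B\to\B$ and
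$\Rem:\B\to\B\cap\NF_s$ such that, for all $f\in\B$,
\[
f=X_0\cdot\Quo f+\Rem f,\qquad
\norm{\Quo f}\le\norm{y\partial_y\Quo f}\le2\norm f,\qquad
\norm{\Rem f}\le C\norm f .
\]
\end{lem}

\begin{proof}
Define linear maps $S$ and $E$ by their values on the monomials $x^my^n$,
$n\geq1$:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
 & S(x^my^n) & E(x^my^n)\\ \hline
m\le sn & \dfrac1n\,x^my^n & -\dfrac{m+n\mu}{n}\,x^{m+k}y^n\\
sn<m\le sn+k & 0 & x^my^n\\
m>sn+k & \dfrac{1}{m-k+n\mu}\,x^{m-k}y^n & -\dfrac{n}{m-k+n\mu}\,x^{m-k}y^n
\end{array}
\]
The denominators are nonzero by~\eqref{eq:ds}. By~\eqref{eq:monomial} we have
$f=X_0\cdot Sf+Ef$ for monomials. The same holds for series, since each
coefficient of the identity involves finitely many $f_{m,n}$. Write
$E=E'+E''$, where $E'f$ collects the terms of $Ef$ that lie in the strip. We
claim that the operator norms on $\B$ satisfy
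\[
\norm{y\partial_yS}\le1,\qquad\norm{E'}\le C/2,\qquad\norm{E''}\le1/2 .
\]
As the norm is a weighted $\ell^1$ norm, it suffices to test $f=x^my^n$.
\begin{itemize}
\item Let $m\le sn$. Then $y\partial_ySf=f$ and $|m+n\mu|/n\le s+|\mu|$. If
$m+k\le sn$, then~\eqref{eq:ratio} gives
$\norm{Ef}\le(s+|\mu|)a^k\norm f=\frac12\norm f$. Otherwise $(m+k,n)$ lies in
the strip, so $E''f=0$ and $\norm{E'f}\le(s+|\mu|)b^k\norm f=\frac C2\norm f$.
\item Let $(m,n)$ lie in the strip. Then $Sf=E''f=0$ and $E'f=f$.
\item Let $m>sn+k$. Then~\eqref{eq:ds} and~\eqref{eq:ratio} give
$\norm{y\partial_ySf}=\norm{Ef}\le(b^kd_s)^{-1}\norm f\le\frac12\norm f$.
\end{itemize}
This proves the claim. Hence $J:=(\Id-E'')^{-1}$ exists and $\norm J\le2$.
Applying the identity $X_0\cdot Sh+E'h=(\Id-E'')h$ to $h=Jf$, we see that
$\Quo:=SJ$ and $\Rem:=E'J$ have the required properties. The inequality
$\norm{\Quo f}\le\norm{y\partial_y\Quo f}$ holds because only exponents
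$n\ge1$ occur.
\end{proof}

\subsection{The conjugacy equation}

\begin{prop}\label{prop:orbital}
Let $r\in\mathcal O_b$. For every sufficiently small $\eps>0$ there exist
$N\in\B$ and $\hat r\in\B\cap\NF_s$, with $\norm N\le1$ and
$\norm{\hat r}\le\frac18$, such that $\Psi(x,y):=(x,ye^{N(x,y)})$ satisfies
$\Psi^*X_r=X_{\hat r}$.
\end{prop}

\begin{proof}
For $N\in\B$ the map $\Psi$ is tangent to the identity. The first components of
$X_{\hat r}\cdot\Psi$ and $X_r\circ\Psi$ agree. The second components agree if
and only if $X_{\hat r}\cdot N+\hat r=r(x,ye^N)$, that is,
\[
X_0\cdot N+\hat r=r(x,ye^N)-\hat r\,y\partial_yN .
\]
We look for $N=\Quo f$ and $\hat r=\Rem f$ with $f\in\B$. By
Lemma~\ref{lem:division} the equation becomes
\begin{equation}\label{eq:fixed}
f=r\bigl(x,ye^{\Quo f}\bigr)-(\Rem f)\,(y\partial_y\Quo f).
\end{equation}
We solve it in the ball $\norm f\le\delta:=1/(8C)$ of $\B$, where
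$\norm{\Quo f}\le1$ and $\norm{\Rem f}\le\frac18$. Note that $\delta\le\frac1{32}$
does not depend on $\eps$.

On this ball the product in~\eqref{eq:fixed} has norm at most
$2C\delta^2=\delta/4$, and Lipschitz constant at most $4C\delta=\frac12$. For
the other term, put
\[
\kappa(\eps):=\sum_{m\ge0,\ n\ge1}n\,|r_{m,n}|\,b^m(e\eps)^n .
\]
This tends to $0$ with $\eps$, because $r\in\mathcal O_b$. If
$\norm N,\norm{N'}\le1$, then $\norm{e^{nN}}\le e^n$ and
$\norm{e^{nN}-e^{nN'}}\le ne^n\norm{N-N'}$. So the series
$r(x,ye^N)=\sum r_{m,n}x^my^ne^{nN}$ converges in $\B$, and
\begin{equation}\label{eq:compose}
\norm{r(x,ye^N)}\le\kappa(\eps),\qquad
\norm{r(x,ye^N)-r(x,ye^{N'})}\le\kappa(\eps)\norm{N-N'} .
\end{equation}
As soon as $\kappa(\eps)\le\delta/2$, the right side of~\eqref{eq:fixed} maps
the ball into itself with Lipschitz constant at most $\delta+\frac12<1$. It
therefore has a fixed point.
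\end{proof}

\section{Temporal normal forms and the proof of existence}\label{sec:temporal}

\subsection{Changing the time}

The next lemma is known~\cite{Tey04}. We include its proof.

\begin{lem}\label{lem:time}
Let $X$ be a germ of a holomorphic vector field vanishing at the origin, $v$ a
unit, and $T$ a holomorphic germ with $T(0,0)=0$. Then $X/v$ is conjugate to
$X/(v+X\cdot T)$.
\end{lem}

\begin{proof}
Put $Y:=X/v$ and $\Theta(p):=\Phi_Y^{T(p)}(p)$. Since $T$ and $Y$ vanish at the
origin, $\Theta$ is tangent to the identity. Since the flow of $Y$ preserves
$Y$, the chain rule gives $Y\cdot\Theta=(1+Y\cdot T)\,(Y\circ\Theta)$. Thus
$\Theta^*Y=Y/(1+Y\cdot T)=X/(v+X\cdot T)$.
\end{proof}

\begin{prop}\label{prop:step}
Suppose that $b^kd_s\ge2$ and $g,r\in\mathcal O_b$. Then there exist
$\hat g,\hat r\in\NF_s$ such that $Z_{P,g,r}$ is conjugate to
$Z_{P,\hat g,\hat r}$ and $X_r$ is conjugate to $X_{\hat r}$.
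\end{prop}

\begin{proof}
Take $\Psi$ and $\hat r$ from Proposition~\ref{prop:orbital}. The first
estimate in~\eqref{eq:compose}, applied to $g$, shows that $g\circ\Psi\in\B$ if
$\eps$ is small enough. The linear map $h\mapsto\hat r\,y\partial_y\Quo h$ of
$\B$ has norm at most $\frac14$, so there is $h\in\B$ with
\[
h+\hat r\,y\partial_y\Quo h=g\circ\Psi .
\]
For $T:=\Quo h$ and $\hat g:=\Rem h$, this reads
$\hat g+X_{\hat r}\cdot T=g\circ\Psi$. As $\Psi$ preserves $x$,
\[
\Psi^*Z_{P,g,r}=\frac{X_{\hat r}}{1/P+\hat g+X_{\hat r}\cdot T}.
\]
By Lemma~\ref{lem:time}, this is conjugate to $Z_{P,\hat g,\hat r}$.
\end{proof}

\subsection{Proof of part (1) of the Main Theorem}\label{sub:existence}

Start from Dulac's form $UX_r$, and let $P$ be the Taylor polynomial of degree
$k$ of $U(x,0)$. Then $1/U(x,0)-1/P(x)=x^{k+1}T'(x)$ for some
$T\in x\,\C\{x\}$. With $g:=1/U-1/U(x,0)$ we get $1/U=1/P+g+X_r\cdot T$. By
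Lemma~\ref{lem:time}, $UX_r$ is conjugate to $Z_{P,g,r}$.

Choose $b$ so small that $g,r\in\mathcal O_b$, and then $s$ so large that
$b^kd_s\ge2$. Proposition~\ref{prop:step} conjugates $Z_{P,g,r}$ to
$Z_{P,g_1,r_1}$ with $g_1,r_1\in\NF_s$.

Now choose $b'$ so large that $(b')^kd_\sigma\ge2$. By~\eqref{eq:entire} we
have $g_1,r_1\in\mathcal O_{b'}$. Proposition~\ref{prop:step}, applied with
$(\sigma,b')$ in place of $(s,b)$, conjugates $Z_{P,g_1,r_1}$ to
$Z_{P,g_2,r_2}$ with $g_2,r_2\in\NF_\sigma$. This is a normal
form~\eqref{eq:NF}. We also record that $X_r$ is conjugate to $X_{r_2}$.\qed

\begin{rem}
The first reduction is needed because division by $X_0$ is unbounded on small
discs. Take $k=1$, $s=0$ and $\mu>0$, so that $w(m,n)=b^m\eps^n$.
By~\eqref{eq:monomial}, the remainder of $x^{n+1}y^n$ is
$(-1)^n\prod_{j=1}^n\frac{n}{j+n\mu}\,xy^n$. Its norm is at least
$\bigl(b(1+\mu)\bigr)^{-n}\norm{x^{n+1}y^n}$, and this factor is unbounded when
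$b(1+\mu)<1$.
\end{rem}

\section{Uniqueness}\label{sec:unique}

\subsection{The linear statement}

\begin{lem}\label{lem:injective}
Let $F=f(x)y^n$, where $n\ge1$ and $f$ is a meromorphic germ at $0$. If
$X_0\cdot F\in\NF_\sigma$, then $F=0$.
\end{lem}

\begin{proof}
Write $f=\sum f_mx^m$. By~\eqref{eq:monomial}, the hypothesis gives
\[
nf_m+(m-k+n\mu)f_{m-k}=0\qquad\text{for }m\le\sigma n\text{ and for }m>\sigma n+k .
\]
Suppose that $f\ne0$, and let $\ell$ be its order. The relation fails for
$m=\ell$, so $\ell>\sigma n$. Therefore
\[
f_{\ell+(j+1)k}=-\frac{\ell+jk+n\mu}{n}\,f_{\ell+jk}\qquad\text{for all }j\ge0 .
\]
These ratios are nonzero by~\eqref{eq:ds}, and they tend to infinity with $j$.
So $f$ diverges, a contradiction.
\end{proof}

\subsection{Proof of part (2) of the Main Theorem}

Let $Z=Z_{P,g,r}$ and $\tilde Z=Z_{\tilde P,\tilde g,\tilde r}$, with
$g,r,\tilde g,\tilde r\in\NF_\sigma$. Let $\Psi=(\psi_1,\psi_2)$ satisfy
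$\tilde Z\cdot\Psi=Z\circ\Psi$.

\medskip
\noindent\emph{Step 1: along the $x$-axis.}
The second component of the conjugacy equation shows that
$\tilde Px^{k+1}\partial_x\psi_2(x,0)$ is the product of $\psi_2(x,0)$ by a
unit. Comparing orders at $0$, we get $\psi_2(x,0)=0$. Hence
\[
\Psi=\bigl(\phi(x)+O(y),\ \beta(x)y+O(y^2)\bigr),\qquad\phi'(0)\beta(0)\neq0 .
\]
The terms of lowest degree in $y$ of the conjugacy equation give
\[
\tilde P\,x^{k+1}\phi'=(P\circ\phi)\,\phi^{k+1},\qquad
\tilde P\,\bigl(x^{k+1}\beta'/\beta+1+\mu x^k\bigr)=(P\circ\phi)(1+\mu\phi^k),
\]
which we rewrite as
\begin{equation}\label{eq:axis}
\tilde P\,\phi'=(P\circ\phi)\Bigl(\frac\phi x\Bigr)^{k+1},\qquad
\frac{\phi'}{\phi^{k+1}}-\frac1{x^{k+1}}
=\frac{\beta'}\beta-\mu\Bigl(\frac{\phi'}\phi-\frac1x\Bigr).
\end{equation}
The last expression is holomorphic, hence so is $\phi^{-k}-x^{-k}$. Thus
$\phi=\alpha x+O(x^{k+1})$ with $\alpha^k=1$.

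The flow $\Phi_Z^t$ preserves $Z$, and it acts on the $x$-axis by
$x\mapsto x+tP(0)x^{k+1}+O(x^{k+2})$. So for suitable $t$ and $\Lambda$ as
in~\eqref{eq:Lambda}, we can replace $\Psi$ by
$\Phi_Z^{-t}\circ\Psi\circ\Lambda^{-1}$, and $\tilde Z$ by the normal form
$(\Lambda^{-1})^*\tilde Z$, to obtain
\[
\phi=x+O(x^{k+2}),\qquad\beta(0)=1 .
\]
It remains to show that now $\Psi=\Id$.

The first equation in~\eqref{eq:axis}, read modulo $x^{k+1}$, gives
$\tilde P=P$. If $\phi=x+\gamma x^j+O(x^{j+1})$ with $j\ge k+2$, the same
equation read modulo $x^j$ gives $j\gamma=(k+1)\gamma$, so $\gamma=0$. Hence
$\phi=x$. The second equation then gives $\beta=1$.

\medskip
\noindent\emph{Step 2: induction on the degree in $y$.}
We prove that, for all $n\ge1$, the four germs
\[
\psi_1-x,\qquad\log(\psi_2/y),\qquad\tilde g-g,\qquad\tilde r-r
\]
are divisible by $y^n$. For $n=1$ this follows from Step~1. Assume it for $n$,
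and call their terms of degree $n$ in $y$, respectively, $A(x)y^n$, $B(x)y^n$,
$g_*$ and $r_*$. Note that $g_*,r_*\in\NF_\sigma$. Put
\[
W:=PX_0,\qquad Y:=y^n\bigl(A\,\partial_x+B\,y\partial_y\bigr).
\]
We compute modulo $y^{n+1}$, writing vector fields in the basis
$(\partial_x,\,y\partial_y)$. In this basis $Z$ and $\tilde Z$ both equal
$W+O(y)$.

Let $F$ be $x$ or $\log y$. Then $F\circ\Psi\equiv F+Y\cdot F$, and $Z\cdot F$
is holomorphic. The identity
$\tilde Z\cdot(F\circ\Psi)=(Z\cdot F)\circ\Psi$ therefore becomes
\[
\tilde Z\cdot F+W\cdot(Y\cdot F)\equiv Z\cdot F+Y\cdot(W\cdot F).
\]
In other words $\tilde Z-Z\equiv[Y,W]$. On the other hand, the definition of
$Z_{P,g,r}$ gives $\tilde Z-Z\equiv-Pg_*W+Pr_*\,y\partial_y$. Both expressions
are homogeneous of degree $n$ in $y$, so
\[
[Y,W]=-Pg_*W+Pr_*\,y\partial_y .
\]
Write $Y=TW+N\,y\partial_y$, where each of $T$ and $N$ is $y^n$ times a
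meromorphic germ in $x$. Since $W$ commutes with $y\partial_y$, we have
$[Y,W]=-(W\cdot T)\,W-(W\cdot N)\,y\partial_y$. Comparing the two formulas,
\[
X_0\cdot T=g_*,\qquad X_0\cdot N=-r_* .
\]
Lemma~\ref{lem:injective} gives $T=N=0$. So $A$, $B$, $g_*$ and $r_*$ all
vanish, which completes the induction. Hence $\Psi=\Id$.\qed

\subsection{Uniqueness for foliations}

\begin{cor}\label{cor:orbital}
Let $r,\tilde r\in\NF_\sigma$. Then $X_r$ and $X_{\tilde r}$ are orbitally
conjugate if and only if $\tilde r=r\circ\Lambda$ for some $\Lambda$ as
in~\eqref{eq:Lambda}.
\end{cor}

\begin{proof}
The condition is sufficient because $\Lambda^*X_r=X_{r\circ\Lambda}$.
Conversely, suppose that $X_{\tilde r}$ is conjugate to $UX_r$ for a unit $U$.
By Section~\ref{sub:existence}, $UX_r$ is conjugate to a normal form
$Z_{P,g_2,r_2}$ such that $X_{r_2}$ is conjugate to $X_r$. The fields $X_r$,
$X_{\tilde r}$ and $X_{r_2}$ are themselves normal forms, with $P=1$ and $g=0$.
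Part~(2) of the Main Theorem, applied twice, gives maps $\Lambda_1,\Lambda_2$
as in~\eqref{eq:Lambda} with $r_2=r\circ\Lambda_1$ and
$\tilde r=r_2\circ\Lambda_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dul} H.~Dulac, \emph{Recherches sur les points singuliers des
\'equations diff\'erentielles}, J. \'Ecole Polytechnique (2) \textbf{9} (1904),
1--125.

\bibitem{Eca} J.~\'Ecalle, \emph{Les fonctions r\'esurgentes, tome III},
Publications Math\'ematiques d'Orsay, 1985.

\bibitem{Eli} P.~M.~Elizarov, \emph{Tangents to moduli maps}, in: Nonlinear
Stokes phenomena, Adv. Soviet Math. \textbf{14}, Amer. Math. Soc., 1993,
107--138.

\bibitem{Gra} H.~Grauert, \emph{\"Uber die Deformation isolierter
Singularit\"aten analytischer Mengen}, Invent. Math. \textbf{15} (1972),
171--198.

\bibitem{GR} H.~Grauert and R.~Remmert, \emph{Analytische Stellenalgebren},
Springer, 1971.

\bibitem{Lor} F.~Loray, \emph{Versal deformation of the analytic saddle-node},
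Ast\'erisque \textbf{297} (2004), 167--187.

\bibitem{MR} J.~Martinet and J.-P.~Ramis, \emph{Probl\`emes de modules pour des
\'equations diff\'erentielles non lin\'eaires du premier ordre}, Publ. Math.
IH\'ES \textbf{55} (1982), 63--164.

\bibitem{RT} C.~Rousseau and L.~Teyssier, \emph{Analytic normal forms and
inverse problems for unfoldings of 2-dimensional saddle-nodes with analytic
center manifold}, arXiv:1810.04890.

\bibitem{ST} R.~Sch\"afke and L.~Teyssier, \emph{Analytic normal forms for
convergent saddle-node vector fields}, Ann. Inst. Fourier \textbf{65} (2015),
933--974; arXiv:1307.2840.

\bibitem{Tey04} L.~Teyssier, \emph{Analytical classification of singular
saddle-node vector fields}, J. Dynam. Control Systems \textbf{10} (2004),
577--605.

\bibitem{Tey22} L.~Teyssier, \emph{Analytic normal forms for planar resonant
saddle vector fields}, arXiv:2212.04300.

\bibitem{VM} S.~M.~Voronin and Yu.~I.~Meshcheryakova, \emph{Analytic
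classification of generic degenerate elementary singular points of germs of
holomorphic vector fields on the complex plane}, Izv. Vyssh. Uchebn. Zaved.
Mat. (2002), no.~1, 13--16.

\end{thebibliography}

\end{document}
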